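\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\vskip .5em}

\newcommand{\os}{\le_O}
\newcommand{\cs}{\le_C}
\newcommand{\ons}{\triangleleft_O}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ZI}{Z_{\mathrm{I}}}
\newcommand{\ZII}{Z_{\mathrm{II}}}
\newcommand{\df}[1]{\textbf{#1}}

\begin{document}

\title{Realising the Subgroup Spaces\\ of Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
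\maketitle

\begin{abstract}
We determine exactly which spaces occur as the space of closed subgroups of a countably based virtually pro-$p$ group, and in particular of a countably based pro-$2$ group. There are continuum many, and we give complete invariants for them. For arbitrary countably based profinite groups we determine the spaces which occur as clopen subsets. Above weight $\aleph_1$ a subgroup space is never dyadic.
\end{abstract}

\section{Introduction}

In this paper we list, up to homeomorphism, the spaces $\sub(G)$ of closed subgroups of all virtually pro-$p$ groups $G$ of weight at most $\aleph_1$. For general profinite groups of these weights we list the clopen subsets of such spaces.

The classification problem is due to Gartside and Smith \cite{GS1}. They solved it when $\sub(G)$ is countable, and when $\sub(G)$ is perfect of weight at most $\aleph_1$. This leaves the `mixed' case of an uncountable space with isolated points. In \cite{GS2} they bounded the scattered height in this case, by $2$ when $G$ is virtually pro-$p$. They also identified $\sub(G)$ in many examples with Pe\l czy\'nski's space $P$ or with $P\oplus(\omega n+1)$. They regarded a full classification as out of reach, even for pro-$p$ groups. The countably based abelian case is covered, through duality, by Cornulier, Guyot and Pitsch \cite{CGP}.

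Call a countably based profinite space \df{admissible} if its isolated points are dense and its second derived set has no isolated points. (Finite and empty spaces are allowed.) Our main result says that, apart from a summand $P$, these are the only restrictions.

\begin{thm}\label{tmain}
For a prime $p$ and a space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X\cong\sub(G)$ for a finitely generated virtually pro-$p$ group $G$.
\item[(ii)] $X\cong\sub(G)$ for a finitely generated profinite group $G$ with a normal pro-$p$ subgroup of index dividing $p-1$.
\item[(iii)] $X$ is finite, discrete and non-empty, or $X\cong\omega n+1$ for some $n\ge1$, or $X\cong P\oplus Y$ for some admissible space $Y$.
\end{enumerate}
\end{thm}

For $p=2$ the groups in (ii) are just the finitely generated pro-$2$ groups. By \cite{GS1}, the remaining virtually pro-$p$ groups of weight at most $\aleph_1$ give only the Cantor set and $\{0,1\}^{\aleph_1}$. Outside a short list of exceptions, the spaces in (iii) are classified by a pair of spaces $\partial X\supseteq\partial_2X$ and one further yes-or-no invariant (Proposition \ref{pclass}). Every countably based profinite space, with every closed subset, arises as such a pair. So there are $2^{\aleph_0}$ different subgroup spaces of finitely generated pro-$2$ groups.

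\begin{thm}\label{tlocal}
A space is homeomorphic to a clopen subset of $\sub(G)$ for some countably based profinite group $G$ if and only if it is the Cantor set or a finite sum of finite products of admissible spaces.
\end{thm}

We also answer a question of \cite{GS2}: a pro-$p$ group which is not virtually $\Zp$ can have any finite positive number of solitary subgroups (Example \ref{efinite}). Finally, the description of $\sub(G)$ as a Cantor cube fails for every group of weight greater than $\aleph_1$.

\begin{thm}\label{tdyadic}
For a profinite group $G$, the space $\sub(G)$ is dyadic (a continuous image of a Cantor cube) if and only if $w(G)\le\aleph_1$.
\end{thm}

Haydon showed that $\sub(C_2^{\aleph_2})$ is not Dugundji compact (see \cite{GS1}). The model for Theorem \ref{tdyadic} is Shapiro's theorem on hyperspaces \cite{Shap}. Dyadicity of subgroup spaces was also studied by Tsybenko \cite{Tsy}, and we claim no novelty in the abelian case.

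Three things are not settled here. For odd $p$, pro-$p$ groups realise only part of the list in Theorem \ref{tmain} (Proposition \ref{podd}), and we do not determine which part. With several primes we do not decide which of the spaces in Theorem \ref{tlocal} are entire subgroup spaces. Above weight $\aleph_1$ we give no classification.

\section{Background Material}

\paragraph{Subgroup Spaces}
Homomorphisms are continuous, and generation, normal closures and commutator subgroups are meant topologically. We write $\cs$, $\os$ and $\ons$ for closed, open and open normal subgroups. The sets $B(H,N)=\{K\cs G\mid KN=HN\}$, for $N\ons G$, form a neighbourhood base at $H$ in $\sub(G)$. Taking images or preimages under an epimorphism is continuous on subgroup spaces.

\begin{thm}[Gartside and Smith \cite{GS1}]\label{tgs}
Let $G$ be a profinite group.
\begin{enumerate}
\item[(i)] $\sub(G)$ has an isolated point if and only if $G$ is finitely generated, virtually pronilpotent, and of order divisible by only finitely many primes. The isolated points are then the open subgroups, and they are dense. For any other countably based $G$, $\sub(G)$ is the Cantor set.
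\item[(ii)] $\sub(G)$ is countably infinite if and only if $G$ has an open central subgroup $\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_k}$, with $k\ge1$ and the primes $p_i$ distinct.
\item[(iii)] If $w(G)=\aleph_1$ then $\sub(G)\cong\{0,1\}^{\aleph_1}$.
\end{enumerate}
\end{thm}

With the prime $p$ understood, put $b(U)=\dim\Hom(U,\Qp)$. If $U_0\ons U$, then restriction identifies $\Hom(U,\Qp)$ with the $U$-fixed part of $\Hom(U_0,\Qp)$. Passing to an open subgroup never decreases $b$.

\paragraph{Classifying Admissible Spaces}
The first lemma is a standard back-and-forth argument, in the manner of Knaster and Reichbach \cite{KR}.

\begin{lemma}\label{ltile}
Let $h\colon Y_1\to Y_2$ be a homeomorphism between non-empty closed subsets of compact metric spaces $X_1,X_2$. Let each $X_i\setminus Y_i$ be partitioned into compact open `tiles', of finitely many homeomorphism types, with diameters tending to $0$. Suppose that, for each type, $X_1$ and $X_2$ have equally many tiles of that type, and $h$ maps the set where they accumulate in $X_1$ onto the set where they accumulate in $X_2$. Then $h$ extends to a homeomorphism $X_1\to X_2$.
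\end{lemma}

\begin{prf}
Match the tiles of each type arbitrarily if there are finitely many. Otherwise enumerate them and alternate between the two sides. At step $j$ take the first unmatched tile and a nearest point $y$ of the accumulation set. Match the tile with an unmatched tile of the same type within $1/j$ of the point corresponding to $y$ under $h$. The distances from the tiles of a type to their accumulation set tend to $0$. So if distinct tiles converge to $y\in Y_1$, their partners converge to $h(y)$. Homeomorphisms between partners therefore extend $h$ to a continuous bijection.
\end{prf}

One-point tiles give Pe\l czy\'nski's theorem \cite{Pel}: an infinite countably based profinite space $X$ with dense isolated points is determined by its derived set $X'$. The space $P$ is the one for which $X'$ is the Cantor set. Let $P^*$ be the one for which $X'\cong P$.

\begin{defn}
Let $X$ be admissible. A point is \df{solitary} if it is an isolated point of $X'$. Let $\sigma X$ be the closure of the set of solitary points, let $\partial X$ be the boundary of $\sigma X$ in $X'$, and let
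\[\partial_2X=\partial X\cap\overline{(X''\cap\sigma X)\setminus\partial X}.\]
\end{defn}

Thus $P$ is the only infinite admissible space with no solitary points, and $P^*$ is the only uncountable one with $\sigma X=X'$.

\begin{propn}\label{pclass}
Let $X$ be admissible.
\begin{enumerate}
\item[(i)] If $\partial X=\emptyset$ then $X$ is finite or is one of $\omega n+1$, $P$, $P\oplus(\omega n+1)$, $P^*$ and $P\oplus P^*$.
\item[(ii)] If $\partial X\ne\emptyset$ then $X$ is determined by the homeomorphism type of the pair $(\partial X,\partial_2X)$, together with whether $X$ has a clopen copy of $P^*$. There is such a copy whenever $\partial_2X\neq\emptyset$.
\end{enumerate}
\end{propn}

\begin{prf}
A point outside $\partial X$ is isolated, or solitary, or in $X'\setminus\sigma X$, or in $(X''\cap\sigma X)\setminus\partial X$. Its small clopen neighbourhoods are, respectively, a point, $\omega+1$, $P$ and $P^*$. Clopen subsets of these four spaces are finite sums of them. So $X\setminus\partial X$ can be partitioned into tiles of these four types, with diameters tending to $0$. Note that
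\[P\oplus P\cong P,\qquad P^*\oplus P^*\cong P^*\oplus(\omega+1)\cong P^*,\]
and that an infinite tile is unchanged by adding an isolated point. Part (i) follows.

For (ii), cut a copy of $\omega+1$ from each $P^*$-tile and an isolated point from each infinite tile. If there are only finitely many $P^*$-tiles, merge them. Each point of $\partial X$ is a limit of solitary points and a limit of points of $X'\setminus\sigma X$. So the tiles of each of the first three types accumulate at all of $\partial X$. The $P^*$-tiles accumulate exactly at $\partial_2X$. Apply Lemma \ref{ltile}.
\end{prf}

\section{Restrictions on $\sub(G)$}

In this section $G$ is finitely generated and virtually pro-$p$, and $X=\sub(G)$. The description of a solitary subgroup as a finitely generated kernel, and the admissibility of $X$, come from \cite{GS2}. We include short proofs.

\begin{lemma}\label{lsol}
\mbox{}
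\begin{enumerate}
\item[(i)] An isolated point $H$ of $X'$ or of $X''$ is the kernel of an epimorphism $\chi\colon U\to\Zp$ with $U\os G$.
\item[(ii)] Let $H$ be solitary and $H\le U_1\os G$. Then $H$ is finitely generated, $b(U_1)\le1$, and every homomorphism $\psi\colon U_1\to\Qp$ vanishes on $H$. If $\psi\ne0$ then $H$ is open in $\ker\psi$.
\end{enumerate}
\end{lemma}

\begin{prf}
For (i), choose $N$ so that $B(H,N)$ meets the derived set in question only in $H$, and put $U=HN$. The $U$-conjugates of $H$ lie in $B(H,N)$, so $H\triangleleft U$. All other closed subgroups between $H$ and $U$ lie in the countable set $X\setminus X''$. Hence $U/H$ is virtually $\Zp$ by Theorem \ref{tgs}(ii), and we shrink $U$.

For (ii), $H$ is isolated in $\sub(H)\subseteq X'$, so it is finitely generated. We may assume that $U\le U_1$ and that $\psi$ takes values in $\Zp$. Choose $t\in U$ generating a pro-$p$ group, with $\chi(t)=1$. The subgroups $\ker(\chi-p^j\psi)$ of $U$, for $j\ge1$, are not open. For $h\in H$ the $j$th one contains $ht^{s}$, where $s=p^j\psi(h)/(1-p^j\psi(t))$. So they converge to $H$, and hence eventually equal $H$. Thus $\psi(H)=0$, and $\psi|_U$ is a multiple of $\chi$.
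\end{prf}

\begin{propn}\label{pnec}
$X$ is admissible. If $X$ is uncountable then $X\cong P\oplus X$.
\end{propn}

\begin{prf}
Suppose that $H=\ker\chi$ is isolated in $X''$. Then $H$ is a limit of solitary subgroups of $U$, and these are open subgroups of $H$ by Lemma \ref{lsol}(ii). So $H$ is finitely generated, and hence isolated in $\sub(H)$, a contradiction. Thus $X$ is admissible.

Let $X$ be uncountable. It suffices to find an infinite clopen set with no solitary points, since this is a copy of $P$. We may assume that there is a solitary subgroup, and so an epimorphism $\chi\colon U\to\Zp$. The clopen set $\{K\cs U\mid\chi(K)=\Zp\}$ has no solitary points and contains a procyclic subgroup. It is therefore infinite, unless $G$ has an open normal subgroup $N\cong\Zp$. In that case a solitary subgroup is finite with open normaliser, so it centralises $N$. As $\sub(C_G(N))$ is countable, its complement is the required set.
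\end{prf}

The next result shows that, for odd $p$, Theorem \ref{tmain} needs the finite extension. It is not used later.

\begin{propn}\label{podd}
If $p$ is odd and $G$ is pro-$p$, then $\partial X$ has no isolated points.
\end{propn}

\begin{prf}
We may assume that there is a solitary subgroup, so $b(U)=1$ for some $U\os G$. If $U\triangleleft U_1$ with index $p$, then $b(U_1)\le b(U)$ and $b(U_1)\equiv b(U)$ modulo $p-1$. By induction $b(G)=1$. Let $R$ be the kernel of an epimorphism $G\to\Zp$. All solitary subgroups are open in $R$, and $R$ is finitely generated.

Let $H\le H_1\le R$ with $H$ solitary. Choose $N\ons G$ with $B(H,N)\cap X'=\{H\}$ and $N\cap R\le H$. If $K\in B(H_1,N)\cap X'$ then $K\cap HN=H$. So $N\cap R\le K\le R$, which gives $K=H_1$. Thus $H_1$ is solitary. Taking limits, $\sigma X$ is closed under passing to overgroups inside $R$.

Suppose that $K$ is isolated in $\partial X$. Then its normaliser $U$ is open. Also $K$ is not open in $R$, since it is a limit of other subgroups of $R$. Take $r\in(U\cap R)\setminus K$ close to $1$, and take $t\in U\setminus R$. Then $K\langle r\rangle\in\sigma X$ is the limit of the subgroups $K\langle rt^{p^j}\rangle$. These do not lie in $R$, and they are not open because $U/K$ is not virtually procyclic. So $K\langle r\rangle$ is another point of $\partial X$ close to $K$, a contradiction.
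\end{prf}

\section{Confining Solitary Subgroups}

By Lemma \ref{lsol}, no solitary subgroup lies in an open subgroup $U$ with $b(U)\ge2$. We use this to make all solitary subgroups cover a chosen normal subgroup.

\begin{lemma}\label{lforce}
Let $\Lambda_0$ be a finitely generated profinite group, and let $N_0$ be the normal closure of a finite $p$-subgroup $S$. There is a finitely generated group $\Lambda=T\rtimes\Lambda_0$, with $T$ pro-$p$, such that $N=TN_0$ has the following properties.
\begin{enumerate}
\item[(i)] The abelianisation of $N$ has finite exponent.
\item[(ii)] If $U\os\Lambda$ and $N\not\le U$, then $b(U)\ge2$.
\end{enumerate}
Consequently, if a finitely generated virtually pro-$p$ group maps onto $\Lambda$, then the image of each of its solitary subgroups contains $N$.
\end{lemma}

\begin{prf}
Let $\Pi$ be the free pro-$p$ product of $S$ and a free pro-$p$ group of rank $3$. Let $\xi$ be a primitive $p$th root of unity. For each epimorphism $\epsilon\colon\Pi\to\langle\xi\rangle$, let $L_\epsilon$ be $\Zp[\xi]$ with $\Pi$ acting through $\epsilon$. Choose finitely many generators for the module of $1$-cocycles $\Pi\to L_\epsilon$. Each gives a homomorphism $\Pi\to L_\epsilon\rtimes\langle\xi\rangle$. Let $\tilde S$ be the image of $\Pi$ under the product of all these homomorphisms and the retraction $\Pi\to S$.

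The group $\tilde S$ retracts onto $S$. It has an open normal subgroup which is a submodule of a finite sum of modules $L_\epsilon$. So $b(\tilde S)=0$, and $\tilde S$ has finite abelianisation. The cocycles vanishing on $S$ have rank $3$ over $\Zp[\xi]$, while the coboundaries have rank $1$. Hence $H^1(\tilde S,L_\epsilon\otimes\Qp)$ has dimension at least $2$ over $\Qp(\xi)$, and restriction gives $b(\ker\epsilon)\ge2$ in $\tilde S$. These kernels are the maximal subgroups of $\tilde S$. So every proper open subgroup of $\tilde S$ has $b\ge2$.

The profinite pushout of $\Lambda_0\leftarrow S\to\tilde S$ retracts onto $\Lambda_0$. Let $T$ be the largest pro-$p$ quotient of the kernel of this retraction, and put $\Lambda=T\rtimes\Lambda_0$. Then $N$ is the normal closure of the image of $\tilde S$, which gives (i).

For (ii), put $L=\Zp[\Lambda/U]$. Every class in $H^1(\tilde S,L\otimes\Qp)$ has a non-zero multiple represented by a cocycle $c\colon\tilde S\to L$ which vanishes on the finite group $S$. The homomorphisms from $\tilde S$ and $\Lambda_0$ to $L\rtimes\Lambda$ given by $c$ and by the zero cocycle agree on $S$. The resulting map on the pushout factors through $\Lambda$, because $L\rtimes T$ is pro-$p$. So $H^1(\Lambda,L\otimes\Qp)$ maps onto $H^1(\tilde S,L\otimes\Qp)$. Since $N\not\le U$, some point of $\Lambda/U$ has a proper stabiliser $U_0$ in $\tilde S$. Shapiro's lemma gives $b(U)\ge b(U_0)\ge2$.

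For the last assertion, a closed subgroup of $\Lambda$ not containing $N$ lies in an open subgroup not containing $N$. Now use Lemma \ref{lsol}(ii).
\end{prf}

\begin{example}\label{efinite}
Apply the lemma with $\Lambda_0=C_{p^n}$ and $S=C_p$. The pro-$p$ group $G=\Lambda\times\Zp$ is not virtually $\Zp$ and has exactly $n$ solitary subgroups. Hence $\sub(G)\cong P\oplus(\omega n+1)$.
\end{example}

\begin{prf}
By Lemma \ref{lforce}(ii), $\Lambda$ is infinite. A solitary subgroup lies in $\Lambda$ and contains $N$, so there are $n$ candidates. Each candidate $H$ is open in $\Lambda$ and has finite abelianisation. A subgroup $K$ close to $H$ projects onto $H$, so it contains the open subgroup $[K,K]=[H,H]$ of $\Lambda$. Thus $K$ is open in $G$ or equal to $H$. The last statement follows from Theorem \ref{tgs}(ii) and Proposition \ref{pclass}(i).
\end{prf}

\section{Two Local Groups}\label{slocal}

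We now build the two groups which will supply the tiles $\omega+1$ and $P^*$.

Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Let $\mu=\langle\zeta\rangle$ be the group of $q$th roots of unity, and let $C=(\mathbb Z/q)^\times$ be the Galois group of $\Qp(\zeta)/\Qp$. The group $A=\mu\rtimes C$ acts on $\Qp(\zeta)$, and on its subset $\mu$, by the maps $x\mapsto\eta\,c(x)$. Let $L$ be the inverse different of $\Qp(\zeta)$, and let $L^\circ=(1-\zeta)^{|C|-1}L$. Then $L^\circ$ contains $pL$ with index $p$. So $\Tr(L)=\Tr(L^\circ)=\Zp$.

Let $V=C_p^7$, let $I$ be the augmentation ideal of $\Zp[V]$, and put
\[\LL=L\oplus(L\otimes I),\qquad \LL^\circ=L^\circ\oplus p(L\otimes I).\]
These are $(A\times V)$-modules, and $\LL\otimes\Qp$ is the regular representation of $C\times V$. Let $\lambda\colon\LL\to\Zp$ be the trace on the first summand and zero on the second.

Let $\OO$ be the ring of integers in a quartic extension of $\Qp$ with residue field $\OO/\mathfrak m=\mathbb F_{p^2}$. Choose $u$ such that $u-1$ generates $\mathfrak m$, and $\log u$ generates the field and has non-zero trace. This is possible because $\log$ is an open map and only finitely many proper subspaces must be avoided. For each non-zero $s\in\Zp$, the element $u^s$ generates the field and is not a root of unity. Let $\ell\in\LL$ act on the $\eta$-coordinate of $\OO^\mu$ as multiplication by $u^{\lambda(\eta^{-1}\ell)}$. Put
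\[\ZI=\LL,\quad \ZI^\circ=\LL^\circ,\qquad \ZII=\OO^\mu\rtimes\LL,\quad \ZII^\circ=\mathfrak m^\mu\rtimes\LL^\circ .\]
The group $A\times V$ acts on both groups, with $A$ permuting the coordinates of $\OO^\mu$ and $V$ fixing them.

Let $Z$ be either group. It has finite rank, $Z^\circ$ is an invariant normal subgroup, and $Z/Z^\circ$ is elementary abelian. We extend $\lambda$ to a homomorphism on $Z\rtimes(C\times V)$ vanishing on $\OO^\mu$ and on $C\times V$. Note that $\lambda(Z^\circ)=\Zp$.

\begin{lemma}\label{lz}
\mbox{}
\begin{enumerate}
\item[(i)] $Z^\circ$ lies in the normal closure in $Z$ of the elements $z^{-1}\zeta(z)$, $z\in Z$.
\item[(ii)] Every homomorphism from an open subgroup of $Z$ to $\Qp$ is induced by a homomorphism $\LL\to\Qp$.
\item[(iii)] A quotient $Y$ of a closed subgroup of $Z$ is finite if its abelianisation is finite.
\end{enumerate}
\end{lemma}

\begin{prf}
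For (i), $\LL^\circ\le(1-\zeta)\LL$ and $[\OO^\mu,\LL^\circ]=\mathfrak m^\mu$. For (ii), the commutator subgroup of an open subgroup of $\ZII$ is open in $\OO^\mu$.

Part (iii) is trivial for $\ZI$. For $\ZII$, let $Y_0$ be the image in $Y$ of the part of the subgroup lying in $\OO^\mu$. Then $Y/Y_0$ is abelian, so finite. The eigenvalues of elements of $Y$ on $Y_0\otimes\Qp$ are thus roots of unity. They are also conjugates of powers $u^s$, so they equal $1$, and the action is trivial. Hence $b(Y_0)=b(Y)=0$ and $Y_0$ is finite.
\end{prf}

\begin{lemma}\label{lpoint}
Let $D\le A\times V$. Suppose that the $D$-invariant homomorphisms $\LL\to\Qp$ form a line $\Qp\psi$, and that $\psi(\LL^\circ)=\psi(\LL)$. Then $D$ is conjugate under $\mu$ to $C\times V$.
\end{lemma}

\begin{prf}
Both summands of $\LL$ are invariant, so $\psi$ vanishes on one of them. The second hypothesis shows that it does not vanish on $L$. So the image $D_1$ of $D$ in $A$ fixes a non-zero functional on $L$, and $D_1\cap\mu=1$. For odd $p$ it follows that $D_1$ is conjugate under $\mu$ into $C$. For $p=2$ the only other possibility is that $D_1$ is generated by $x\mapsto\pm\zeta\bar x$. Then $\psi|_L$ is a multiple of $x\mapsto\Tr((1\mp\zeta)x)$. This map sends $L$ onto $\mathbb Z_2$ and $L^\circ$ onto $2\mathbb Z_2$, contrary to hypothesis.

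So we may assume that $D\le C\times V$. The invariant functionals then have dimension $|C\times V:D|$, and the result follows.
\end{prf}

\begin{lemma}\label{lloc}
There is a positive integer $k$ with the following property. Consider the closed subgroups $\Delta$ of $Z\rtimes(C\times V)$ such that $\Delta Z^\circ=Z\rtimes(C\times V)$ and $\lambda(\Delta)\le p^k\Zp$.
\begin{enumerate}
\item[(i)] Those with $\lambda(\Delta)\ne0$ are open.
\item[(ii)] If $Z=\ZI$, the only one with $\lambda(\Delta)=0$ is $\ker\lambda$.
\item[(iii)] If $Z=\ZII$, uncountably many have $\lambda(\Delta)=0$.
\end{enumerate}
\end{lemma}

\begin{prf}
Let $\LL_0$ be the kernel of $\lambda$ on $\LL$. Since $C\times V$ is abelian, its regular representation has only finitely many invariant subspaces. So we can choose $k$ such that $\LL_0$ is the only $(C\times V)$-invariant $\Zp$-direct summand of corank $1$ which $\lambda$ maps into $p^k\Zp$.

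Put $\Delta_0=\Delta\cap Z$, so that $\Delta_0Z^\circ=Z$. The image $\LL_1$ of $\Delta_0$ in $\LL$ is $(C\times V)$-invariant. As $|\LL^\circ:p\LL|=p$, its image in $\LL/p\LL$ has codimension at most $1$. So $\LL_1$ is open or is a direct summand of corank $1$. Hence $\LL_1=\LL_0$ if $\lambda(\Delta)=0$, and $\LL_1$ is open otherwise. This proves (ii), and (i) for $\ZI$.

Now let $Z=\ZII$ and let $\LL_1$ be open. For $\eta\in\mu$ consider the homomorphism
\[Z\to\OO\rtimes\Zp,\qquad(o,\ell)\mapsto(o_\eta,\lambda(\eta^{-1}\ell)).\]
The image of $\Delta_0$ maps onto $\OO/\mathfrak m\cong C_p^2$. So it is not procyclic, and it meets $\OO$ non-trivially. It is not contained in $\OO$, so it is non-abelian. Thus $[\Delta_0,\Delta_0]$ is an $\LL_1$-submodule of $\OO^\mu$ with non-zero projection to each coordinate. After tensoring with $\Qp$ the coordinates are irreducible $\LL_1$-modules. They are pairwise non-isomorphic, because $\ell$ acts on the $\eta$-coordinate with log-determinant $\lambda(\eta^{-1}\ell)\Tr(\log u)$. So $[\Delta_0,\Delta_0]$ is open in $\OO^\mu$, which proves (i).

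For (iii), the group $\LL_0\rtimes(C\times V)$ centralises the coordinate $\eta=1$. In $\ker\lambda$ we may therefore replace that coordinate by any of the uncountably many rank $2$ sublattices of $\OO$ which map onto $\OO/\mathfrak m$.
\end{prf}

\section{The Construction}\label{scon}

The data are a non-empty set $J$ of positive integers and, for each $n\in J$, an element $a_n\in\Zp$ and a group $Z_n\in\{\ZI,\ZII\}$. We place copies of all the $Z_n$ inside one finitely generated group $G$. The device for doing so, generators whose supports overlap in single points, is adapted from the wreath product embeddings of B.~H.~and H.~Neumann \cite{NN}. Two uses of Lemma \ref{lforce} will exclude all unwanted solitary subgroups.

\paragraph{The Base Group}
Let $\mathrm{SL}^{(j)}$ be the principal congruence subgroup of level $p^j$ in $\mathrm{SL}_2(\Zp)$, and let $Q=(\Zp^2\oplus\Zp^2)\rtimes\mathrm{SL}^{(2)}$. The Lie algebra of this pro-$p$ group is perfect, so every open subgroup has finite abelianisation. Define normal subgroups
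\begin{align*}
Q(a)&=\{(v,av,1)\mid v\in\Zp^2\}\qquad(a\in\Zp),\\
Q_n&=\{(v,w,g)\mid w\equiv a_nv,\ g\equiv1 \pmod{p^{2n+2}}\}\qquad(n\in J).
\end{align*}
If $n\to\infty$ and $a_n\to a$ along a subsequence, then $Q_n\to Q(a)$. Since $Q_n\cong(\Zp^2\oplus\Zp^2)\rtimes\mathrm{SL}^{(2n+2)}$, its Frattini quotient has rank $7$. Fix an epimorphism $\nu_n\colon Q_n\to V$ with kernel $\Phi(Q_n)$. Let $g_n=\left(\begin{smallmatrix}1&p^{2n}\\0&1\end{smallmatrix}\right)\in Q$. These elements commute, $g_n\notin Q_n$, and comparing valuations gives
\begin{equation}\label{esep}
g_m^iQ_n=g_n^iQ_n\iff m=n\qquad(i=1,2).
\end{equation}

\paragraph{The Group $G$}
Let $\Omega$ be the disjoint union of the sets $Q/Q_n$, and call its elements \df{sites}. Let $W$ be the group of families $f=(f_n)_{n\in J}$ of maps $f_n\colon Q\to Z_n$ satisfying $f_n(gh)=\nu_n(h)^{-1}f_n(g)$ for $h\in Q_n$. Then $W=\prod_{y\in\Omega}W_y$, where $W_y\cong Z_n$ for $y\in Q/Q_n$. Let $W_y^\circ$ correspond to $Z_n^\circ$, and put $M=\prod_yW_y^\circ$. The group $\mu^\Omega\rtimes(Q\times C)$ acts on $W$: $Q$ by left translation, $C$ on values, and $\mu^\Omega$ on values site by site.

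Let $E$ be the free $(\mathbb Z/q)[[Q]]$-module on $d_1,d_2$, with $C$ acting by scalars. Let $\theta=(\theta_y)\colon E\to\mu^\Omega$ be the $Q$-homomorphism such that $\theta(d_i)$ equals $\zeta$ at the sites $g_n^iQ_n$ ($n\in J$) and equals $1$ elsewhere. We define $G$ in three steps.

\begin{enumerate}
\item Apply Lemma \ref{lforce} to $E\rtimes(Q\times C)$ and the finite subgroup $\langle d_1,d_2\rangle$. We obtain $\Lambda=T_1\rtimes(E\rtimes(Q\times C))$, with $N_1=T_1E$. Put $\Lambda^*=\mu\rtimes\Lambda$, where $\Lambda$ acts on $\mu$ through $C$. Then $\Lambda^*$ acts on $W$, with $\mu$ acting diagonally, $E$ through $\theta$, and $T_1$ trivially.
\item For $z\in\ZII$, let $\hat z\in W$ be supported on the sites $Q_n$, with $\hat z_n(1)$ the image of $z$ in $Z_n$. Let $\tilde Z$ be the least closed $\Lambda^*$-invariant subgroup of $W$ containing every $\hat z$. It projects onto each $W_y$. The group $G^*=\tilde Z\rtimes\Lambda^*$ is finitely generated, and Lemma \ref{lhall} below shows that $M\le\tilde Z$.
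\item The elementary abelian group $\tilde Z/M$ is the normal closure in $G^*/M$ of a finite $p$-subgroup. Lemma \ref{lforce} gives a group $T_2\rtimes(G^*/M)$. Put $G=T_2\rtimes G^*$, with $M$ centralising $T_2$, and put $N_2=T_2\tilde Z$.
\end{enumerate}

The group $G$ is finitely generated, $M\triangleleft G$, and $G/N_2=\Lambda^*$. The kernel of $G\to C$ is pro-$p$. So $G$ has a normal pro-$p$ subgroup of index $p-1$ (for $p=2$, it is itself pro-$2$).

Let $G_n$ and $K(a)$ be the preimages in $G$ of $Q_n$ and $Q(a)$. Reading off the coordinate at the site $Q_n$ gives an epimorphism
\[\pi_n\colon G_n\to Z_n\rtimes(A\times V).\]
Explicitly, $\pi_n$ kills $T_1$ and $T_2$, is the identity on $\mu$ and $C$, and sends $f\in\tilde Z$ to $f_n(1)$, $e\in E$ to $\theta_{Q_n}(e)$, and $h\in Q_n$ to $\nu_n(h)$. Put
\[H_n=\pi_n^{-1}(Z_n\rtimes(C\times V)),\qquad R_n=\ker(\lambda\pi_n\colon H_n\to\Zp),\]
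\[M_n=W^\circ_{Q_n},\qquad E_n=\ker\theta_{Q_n}.\]
Then $M_n\triangleleft G_n$, and $\pi_n$ maps $M_n$ isomorphically onto $Z_n^\circ$.

\begin{lemma}\label{lhall}
The homomorphisms $\theta_y$ are distinct, $M\le[\tilde Z,E]$, and $M\le M_n[\tilde Z,E_n]$ for each $n$.
\end{lemma}

\begin{prf}
Let $y=gQ_m$, and put $e_i=gg_m^{-i}d_i$ for $i=1,2$. By (\ref{esep}), the supports of $\theta(e_1)$ and $\theta(e_2)$ meet exactly in $y$. Each of them also meets the set $\{gQ_n\mid n\in J\}$, which supports $g\hat z$, exactly in $y$.

So the commutator of $g\hat z$ with $e_i$ is supported at $y$, and its value at $g$ is the image of $z^{-1}\zeta(z)$. Conjugating by $\tilde Z$ and using Lemma \ref{lz}(i), we get $W_y^\circ\le[\tilde Z,\langle e_i\rangle]$ for both values of $i$. For any site $x\ne y$, at least one $e_i$ lies in $\ker\theta_x$, while $\theta_y(e_i)=\zeta$. All three statements follow.
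\end{prf}

\paragraph{Locating the Solitary Subgroups}

\begin{propn}\label{plocate}
Every solitary subgroup of $G$ is conjugate to a subgroup $H\le R_n$ with $HM=H_n$, for some $n\in J$.
\end{propn}

\begin{prf}
Let $H$ be solitary, and let $\chi\colon U\to\Zp$ be as in Lemma \ref{lsol}. Lemma \ref{lforce}, applied to the quotients $G/M$ and $\Lambda$, shows that
\begin{equation}\label{eforce}
N_2\le HM,\quad\text{and the image of $H$ in $\Lambda$ contains $N_1$.}
\end{equation}

\emph{Finding a site.} By (\ref{eforce}), $HM$ contains an open subgroup of $\ker(G\to Q)$. If $\chi$ vanished on $U\cap M$, then $H$ would be open in $HM$, so $\chi$ would vanish on $U\cap\ker(G\to Q)$. This is impossible, since open subgroups of $Q$ have finite abelianisation. So $\chi$ is non-zero on $U\cap W_x^\circ$ for some site $x$. After conjugating we may take $x=Q_n$. By Lemma \ref{lz}(ii), the restriction of $\chi$ to $U\cap M_n$ is induced by a non-zero $\psi\colon\LL\to\Qp$. Let $D$ be the image of $H\cap G_n$ in $A\times V$. Since $\chi$ is invariant under conjugation by $H$, the group $D$ fixes $\psi$. In particular $D\cap\mu=1$.

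\emph{$H$ fixes the site.} Consider the image in $\mu\times E$ of $H\cap\ker(G\to Q\times C)$. It projects onto $E$, by (\ref{eforce}). Each of its elements $(\eta,e)$ satisfies $\eta\,\theta_x(e)\in D\cap\mu=1$. So it is the graph
\[\{(\theta_x(e)^{-1},e)\mid e\in E\}.\]
This graph is normalised by $H$. But conjugation by $h\in H$ carries it to the corresponding graph for the site $hx$. The $\theta_y$ are distinct, so $hx=x$. Thus $H\le G_n$.

\emph{The group $D$.} Every $D$-invariant homomorphism $\LL\to\Qp$ extends to $Z_n\rtimes D$, trivially on $D$. So it defines a homomorphism on an open subgroup of $G$ containing $H$. By Lemma \ref{lsol}(ii), these homomorphisms form the line $\Qp\psi$ and vanish on $H$. Now (\ref{eforce}) gives $\pi_n(H\cap\tilde Z)Z_n^\circ=Z_n$, whence $\psi(\LL^\circ)=\psi(\LL)$. By Lemma \ref{lpoint}, after conjugating by an element of $\mu$ we have $D=C\times V$. Then $H\le H_n$, and so $H\le R_n$.

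Finally, $H_n/N_2$ meets $\mu$ trivially, so it embeds in the preimage of $Q_n\times C$ in $\Lambda$. The image of $H$ there contains $N_1$ and maps onto $(Q_n\times C)/\Phi(Q_n)=V\times C$. So it is the whole preimage. Hence $HN_2=H_n$, and $HM=H_n$ by (\ref{eforce}).
\end{prf}

\paragraph{The Tiles}
With $k$ as in Lemma \ref{lloc}, let
\[\mathcal B_n=\{K\cs G\mid KM=H_n,\ \lambda\pi_n(K)\le p^k\Zp\}.\]
This set is clopen, because $H_n/M$ is an isolated point of $\sub(G/M)$. It is invariant under the open subgroup $H_n$. So the union $\mathcal R_n$ of its conjugates is a finite union, and is clopen. Every member of $\mathcal R_n$ has image $Q_n$ in $Q$, so the sets $\mathcal R_n$ are disjoint. By Proposition \ref{plocate} they contain all the solitary subgroups.

\begin{lemma}\label{ltransfer}
If $KM=H_n$, then $KM_n=H_n$ and $\pi_n(K\cap M_n)$ has finite index in $\pi_n(K)$.
\end{lemma}

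\begin{prf}
The pro-$p$ group $\tilde ZE_n$ lies in $H_n$, and its intersection with $K$ supplements $M$ in it. By Lemma \ref{lhall}, $M/M_n$ lies in the Frattini subgroup of $\tilde ZE_n/M_n$. So $\tilde ZE_n\le KM_n$, and $KM_n=H_n$.

Let $N=\ker(H_n\to Q\times C)$. Then $N/M$ has the normal subgroup $N_2/M$, with quotient isomorphic to $N_1$. Also $M\le M_n[N,N]$ by Lemma \ref{lhall}. So Lemma \ref{lforce}(i) shows that the abelianisation of $N/M_n$ has finite exponent.

Put $Y=\pi_n(K)/\pi_n(K\cap M_n)$, and let $Y_0$ be the image of $K\cap N$ in $Y$. This is a quotient of $(K\cap N)/(K\cap M_n)\cong N/M_n$. It is also a quotient of $\pi_n(K\cap N)\le Z_n$. So its abelianisation is finite, and $Y_0$ is finite by Lemma \ref{lz}(iii). The group $Y/Y_0$ is a soluble quotient of $Q_n\times C$, so it too is finite.
\end{prf}

\begin{propn}\label{ptiles}
If $Z_n=\ZI$ then $\mathcal R_n'$ is finite and non-empty. If $Z_n=\ZII$ then $\mathcal R_n\cong P^*$.
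\end{propn}

\begin{prf}
It is enough to prove this for $\mathcal B_n$. Since $\lambda(Z_n^\circ)=\Zp$, we have $R_nM_n=H_n$, and so $R_n\in\mathcal B_n'$. Moreover $R_n$ is finitely generated, because $H_n/M_n$ is finitely generated and $M_n$ has finite rank.

Let $K\in\mathcal B_n$. Lemma \ref{lloc} applies to $\pi_n(K)$. If $K\not\le R_n$, then $\pi_n(K)$ is open. By Lemma \ref{ltransfer}, $K\cap M_n$ is then open in $M_n$, and $K$ is open in $G$. Thus $\mathcal B_n'=\mathcal B_n\cap\sub(R_n)$, which is an open subset of $\sub(R_n)$. By Theorem \ref{tgs}(i) applied to $R_n$, the solitary points of $\mathcal B_n$ are its members which are open in $R_n$, and they are dense in $\mathcal B_n'$.

Suppose that $Z_n=\ZI$ and $K\in\mathcal B_n'$. Then $\pi_n(K)=\pi_n(R_n)$, so $K\cap M_n$ is open in $R_n\cap M_n$ by Lemma \ref{ltransfer}. As $R_n=K(R_n\cap M_n)$, the subgroup $K$ is open in $R_n$. So $\mathcal B_n'$ is discrete and compact, hence finite.

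If $Z_n=\ZII$, the preimages under $\pi_n$ of the subgroups in Lemma \ref{lloc}(iii) lie in $\mathcal B_n$. So $\mathcal B_n$ is an uncountable admissible space whose solitary points are dense in its derived set. It is therefore $P^*$.
\end{prf}

\begin{propn}\label{plimit}
Let $K_j\in\mathcal R_{n_j}$, where $n_j\to\infty$ and $a_{n_j}\to a$. Then $K_j\to K(a)$.
\end{propn}

\begin{prf}
The basic neighbourhoods of the normal subgroup $K(a)$ are invariant under conjugation. So we may assume that $K_jM=H_{n_j}$. By compactness we may also assume that $K_j$ converges, say to $K$. Then $KM=\lim H_{n_j}$. This subgroup contains $N_2$, and its image in $\Lambda$ is the full preimage of $Q(a)\times C$.

The elements $c_n=g_n^{-1}d_1-d_1$ of $E$ tend to $0$ and satisfy $\theta_{Q_n}(c_n)=\zeta$. So $\zeta^{-1}c_n\in H_n$, and in the limit $\zeta^{-1}\in KM$. Therefore $KM=K(a)$. This group contains the pro-$p$ group $\tilde ZE$, and $M\le\Phi(\tilde ZE)$ by Lemma \ref{lhall}. Hence $M\le K$, and $K=K(a)$.
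\end{prf}

\section{Topological Classification of $\sub(G)$}

\paragraph{Virtually Pro-$p$ Groups}

\begin{thm}\label{treal}
Let $F$ be a non-empty countably based profinite space, and let $F_2\subseteq F$ be closed. There is a group $G$ as in Theorem \ref{tmain}(ii) such that $X=\sub(G)$ satisfies $(\partial X,\partial_2X)\cong(F,F_2)$. If $F_2=\emptyset$, we may choose whether or not $X$ has a clopen copy of $P^*$.
\end{thm}

\begin{prf}
Embed $F$ as a nowhere dense closed subset of $\Zp$. Put every odd $n$ in $J$, with $Z_n=\ZI$, and let these $a_n$ run infinitely often through a countable dense subset of $F$. If $F_2\neq\emptyset$, do the same for even $n$, using $\ZII$ and $F_2$. If $F_2=\emptyset$, use either one even index, with $\ZII$, or none.

Let $G$ be the group of Section \ref{scon}. The map $a\mapsto K(a)$ embeds $\Zp$ in $X'$, and its image misses every $\mathcal R_n$. By Propositions \ref{plocate}, \ref{ptiles} and \ref{plimit},
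\[\sigma X=\bigcup_{n\in J}\mathcal R_n'\ \cup\ \{K(a)\mid a\in F\}.\]
The sets $\mathcal R_n'$ are open in $X'$. Since $F$ is nowhere dense, each $K(a)$ is a limit of points of $X'\setminus\sigma X$. So $\partial X=\{K(a)\mid a\in F\}$.

The set $(X''\cap\sigma X)\setminus\partial X$ is the union of the sets $\mathcal R_n''$, and these are non-empty exactly for even $n\in J$. Hence $\partial_2X=\{K(a)\mid a\in F_2\}$. Also $X$ has a clopen copy of $P^*$ exactly when $J$ has an even element.
\end{prf}

\begin{prf}[Proof of Theorem \ref{tmain}]
Clearly (ii) implies (i). Proposition \ref{pnec} shows that (i) implies (iii), since a countably infinite admissible space has finite derived set.

Assume (iii). The $n$-point space is $\sub(C_{p^{n-1}})$, and $\omega n+1$ is $\sub(\Zp\times C_{p^{n-1}})$. So let $X=P\oplus Y$. If $\partial X\ne\emptyset$, apply Theorem \ref{treal} and Proposition \ref{pclass}(ii). Otherwise $X$ is $P$, $P\oplus(\omega n+1)$ or $P\oplus P^*$.

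The first of these is $\sub(\Zp^2)$, which has no solitary points by Lemma \ref{lsol}(ii). The second is Example \ref{efinite}. For the third, use Section \ref{scon} with $J=\{1\}$ and $Z_1=\ZII$. Then $\mathcal R_1\cong P^*$, and its complement has no solitary points and contains the non-open subgroup $K(0)$.
\end{prf}

\begin{cor}
Up to homeomorphism there are exactly $2^{\aleph_0}$ spaces $\sub(G)$ with $G$ a finitely generated pro-$2$ group.
\end{cor}

\begin{prf}
There are exactly $2^{\aleph_0}$ countably based profinite spaces up to homeomorphism \cite{Rei}, and each occurs as $\partial\sub(G)$.
\end{prf}

\paragraph{Several Primes}\mbox{}

\begin{prf}[Proof of Theorem \ref{tlocal}]
A clopen subset of a finite sum of finite products of admissible spaces is again such a sum. So for necessity it is enough to consider $\sub(G)$ itself. If it is not the Cantor set, then $G$ is finitely generated and has an open normal subgroup $N=\prod_{i=1}^rN_i$, with $N_i$ pro-$p_i$ for distinct primes $p_i$. Put $N^i=\prod_{j\ne i}N_j$.

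The space $\sub(G)$ is the sum of the clopen sets $B(U,N)$ for $N\le U\le G$. The group $U$ is the fibre product over $U/N$ of the groups $U/N^i$. If $KN=U$, then $K\cap N=\prod_i(K\cap N_i)$, so $K$ is the fibre product of its images in these groups. Conversely, subgroups of the $U/N^i$ which map onto $U/N$ are the images of their fibre product. Thus
\[B(U,N)\cong\prod_{i=1}^rB(U/N^i,N/N^i).\]
The factors are admissible by Proposition \ref{pnec}.

For sufficiency, the Cantor set is $\sub(C_2^{\aleph_0})$. A sum $\bigoplus_j\prod_{i=1}^rY_{ij}$ is clopen in $\prod_iY_i$, where $Y_i=\bigoplus_jY_{ij}$. By Dirichlet's theorem choose odd primes $p_1<\dots<p_r$ with $p_j\equiv2\pmod{p_i}$ for $i<j$. Theorem \ref{tmain} gives groups $G_i$ with $\sub(G_i)\cong P\oplus Y_i$, each having a normal pro-$p_i$ subgroup $N_i$ of index dividing $p_i-1$.

Put $G=\prod G_i$ and $N=\prod N_i$. No $p_i$ divides $|G:N|$. The map $(K_i)\mapsto\prod K_i$ embeds $\prod\sub(G_i)$ in $\sub(G)$. Suppose that $KN/N$ is a product of subgroups of the $G_i/N_i$. By the Schur--Zassenhaus theorem, $K$ is generated by $\prod(K\cap N_i)$ and a complement to $N$ in $KN$. All such complements are conjugate, so they are all products, and hence so is $K$. The image of the embedding is thus defined by a condition on $KN$, and it is clopen.
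\end{prf}

\section{Profinite Groups of Large Weight}

Non-empty compact metrisable spaces are dyadic, and weight $\aleph_1$ is covered by Theorem \ref{tgs}(iii). It remains to prove Theorem \ref{tdyadic} when $w(G)\ge\aleph_2$.

\begin{lemma}\label{leq}
If $w(G)\ge\aleph_2$, there are a finite group $F$ and homomorphisms $\phi_\alpha\colon G\to F$ $(\alpha<\omega_2)$ with the following property. Every equivalence relation on $\omega_2$ has the form `$\phi_\alpha$ and $\phi_\beta$ agree on $K$' for some $K\cs G$.
\end{lemma}

\begin{prf}
Take $F$ of least order such that there are at least $\aleph_2$ epimorphisms $G\to F$. Let $F_0$ be a minimal normal subgroup of $F$. At least $\aleph_2$ of the epimorphisms induce the same map onto $F/F_0$, with kernel $N$ say. Among these choose a maximal family $(\phi_\alpha)$ for which $N\to\prod_\alpha F_0$ is onto.

If this family had size at most $\aleph_1$, then at most $\aleph_1$ epimorphisms would kill $\bigcap\ker\phi_\alpha$. Another of our epimorphisms would then map this intersection onto $F_0$, and could be added to the family. So we may pass to a subfamily indexed by $\omega_2$. Given an equivalence relation $\sim$, take
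\[K=\{g\in N\mid\phi_\alpha(g)=\phi_\beta(g)\text{ whenever }\alpha\sim\beta\}.\]
\end{prf}

\begin{prf}[Proof of Theorem \ref{tdyadic}]
Suppose that $w(G)\ge\aleph_2$ and that $f\colon\{0,1\}^\kappa\to\sub(G)$ is continuous and onto. Write $\alpha\sim_s\beta$ if $\phi_\alpha$ and $\phi_\beta$ agree on $f(s)$. This is a clopen condition on $s$. So for $\alpha<\omega_1\le\beta<\omega_2$ there are distinct coordinates $t_1(\alpha,\beta),\dots,t_r(\alpha,\beta)$ and a set $\Sigma\subseteq\{0,1\}^r$ such that
\[\alpha\sim_s\beta\iff\big(s(t_l(\alpha,\beta))\big)_{l\le r}\in\Sigma .\]
Colour $(\alpha,\beta)$ by $(r,\Sigma)$; there are countably many colours. For each $\beta$ some colour occurs for infinitely many $\alpha$, and one colour serves for $\aleph_2$ many $\beta$. Since $\omega_1$ has only $\aleph_1$ finite subsets, there are arbitrarily large finite grids of this colour.

By the product Ramsey theorem there is such a grid, with both sides of size $2^{r+1}+2$, on which the truth of $t_l(\alpha,\beta)=t_m(\alpha',\beta')$ depends only on $l$, $m$ and the order relations of $\alpha$ to $\alpha'$ and of $\beta$ to $\beta'$. Suppose that such an equation holds with $\alpha\ne\alpha'$. Using two values of $\alpha$ on the same side of one value of $\alpha'$, we see that $t_l$ is independent of its first argument. The same holds for second arguments. Call $l$ \df{private} if $t_l$ depends on both arguments. For private $l$, the coordinate $t_l(\alpha,\beta)$ belongs to no other pair of the grid.

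List the two sides as $\alpha_i,\alpha_i'$ and $\beta_i,\beta_i'$, for $0\le i\le2^r$. By Lemma \ref{leq} there is an $s$ for which the sets $\{\alpha_i,\alpha_i',\beta_i,\beta_i'\}$ are distinct classes of $\sim_s$. For some $i\ne j$ we have $s(t_l(\alpha_i,\beta_i))=s(t_l(\alpha_j,\beta_j))$ for all $l$. It follows that $s(t_l(\alpha_i,\beta_i))=s(t_l(\alpha_j,\beta_i))$ whenever $l$ is not private.

Alter $s$ at the private coordinates of $(\alpha_i,\beta_i)$, to obtain $s'$ with $s'(t_l(\alpha_i,\beta_i))=s(t_l(\alpha_j,\beta_i))$ for all $l$. Since $\alpha_j\not\sim_s\beta_i$, we have $\alpha_i\not\sim_{s'}\beta_i$. No other pair is affected, so
\[\alpha_i\sim_{s'}\beta_i'\sim_{s'}\alpha_i'\sim_{s'}\beta_i .\]
This contradicts transitivity.
\end{prf}

\end{document}
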